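\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\ab}{\bar\alpha}

\begin{document}

\title{\bf The BFKL Pomeron of Superconformal QCD\\ at the Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The next-to-next-to-leading order (NNLO) eigenvalue of the BFKL equation is obtained for $\cN=2$ superconformal QCD, a theory with fundamental quarks whose Pomeron intercept is exactly independent of $Q^2$. For every conformal $\cN=2$ gauge theory with a simple group, the difference from the $\cN=4$ eigenvalue is given in closed form. In the planar limit $\alpha_{I\!P}-1=4\ln2\,\ab\,(1-4.691\,\ab+25.46\,\ab^2)$. The first two terms have a plateau near $0.15$, as in QCD with BLM scale setting, and the third term removes it. The NNLO eigenvalue of non-supersymmetric QCD remains open.
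\end{abstract}

At high energy the cross section of two small colourless objects grows as $s^\omega$, where $\omega=\alpha_{I\!P}-1$ is the largest eigenvalue of the Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation \cite{BFKL}. In the leading order (LO) $\omega=4\ln2\,\ab$, with $\ab=\alpha_SN_c/\pi$. The next-to-leading order (NLO) term \cite{FL} is negative and large at couplings of practical interest.

The Brodsky-Lepage-Mackenzie (BLM) scale setting \cite{BLM} absorbs the $\beta$-function terms into the coupling, so that the remaining series should be that of a conformal theory. It gives $\omega=0.13-0.18$ for $Q^2=1-100$ GeV$^2$ \cite{BFKLP}. Kim, Lipatov and Pivovarov \cite{KLP} interpreted this weak $Q^2$-dependence as approximate conformal invariance and applied the result to $\gamma^*\gamma^*$ scattering. The weak dependence has a simple origin. The truncated series $4\ln2\,\ab(1+r_1\ab)$ has the maximum $\ln2/|r_1|$, and the BLM values of $r_1$, from $-3.9$ to $-4.7$, place it at $0.15-0.18$. Whether the conformal series really has such a plateau is a question about the next order.

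The main later developments are the following. The scale setting was refined in \cite{PMC}, large collinear logarithms were resummed in \cite{Salam}, and NLO photon impact factors were included in \cite{gg}. At NNLO the eigenvalue is known in planar $\cN=4$ Yang-Mills theory \cite{GLS,CHH,Pryg}, where the following order is also available \cite{Vel}. For QCD there are collinear approximations \cite{MBFF} and the non-conformal part of the planar three-loop kernel \cite{Bru}. To our knowledge no complete NNLO eigenvalue has been found in a theory with fundamental quarks.

Here we find it in $\cN=2$ superconformal QCD, the $SU(N_c)$ theory with $2N_c$ quark hypermultiplets \cite{GPR}. Its $\beta$-function vanishes, so no scale has to be set. More generally, take a simple group of dimension $d$ and hypermultiplets in representations $R$, with indices $T_R$ and Casimirs $C_R$, such that
\begin{equation}
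\sum_RT_R=C_A . \label{conf}
\end{equation}
A single adjoint hypermultiplet gives the $\cN=4$ theory. Let $a=\alpha_S/4\pi$ in dimensional reduction and $g^2=aC_A$. Let $\gamma=\frac12+i\nu$, and let $n$ be the even conformal spin. We use the functions
\begin{gather}
S(h)=\psi(h)-\psi(1),\qquad \chi=-S(\gamma)-S(1-\gamma),\qquad
\beta_p(h)=\sum_{k\ge0}\frac{(-1)^k}{(h+k)^p},\nonumber\\
P=\beta_2(\gamma)-\beta_2(1-\gamma)=\frac{\pi^2\cos\pi\gamma}{\sin^2\pi\gamma},\qquad b=\frac{P}{1-2\gamma}.
\end{gather}
The result, up to terms of order $a^4$, is
\begin{equation}
\omega(\gamma,n;a)=\omega_{\cN=4}(\gamma,n;\tilde a)
+16\,\delta_{n0}\,a^2b\sum_RT_R(C_R-C_A)
\Big\{1+a\Big[\big(C_R+\tfrac12C_A\big)X+2C_AZ\Big]\Big\}, \label{main}
\end{equation}
where $\tilde a=a+24\zeta_3a^3\sum_RT_R(C_R-C_A)$ and
\begin{gather}
X=8\big[\zeta_2-S(\gamma)S(1-\gamma)\big],\qquad
Z=\pi^2-\frac{4\pi^2}{\sin^2\pi\gamma}+2\chi D, \label{XZ}\\
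D=\psi(\gamma)+\psi(1-\gamma)-\psi(2\gamma)-\psi(2-2\gamma)+\frac{\beta_3(\gamma)-\beta_3(1-\gamma)}{P}. \label{D}
\end{gather}
The difference from $\cN=4$ holds at any $N_c$. Its absolute value is then known in the planar limit.

The idea of the derivation is that the two theories differ by one hypermultiplet loop, on which one gluon can be replaced by a photon. The photon terms are fixed by a four-current correlator, and this correlator can be read off from the $\cN=4$ theory. Computing only the difference of two theories is the method of Andree and Young \cite{AY}. We take from the literature their two-loop propagator and the three-loop $\cN=4$ correlator \cite{Drum,CDGP}.

We work within the usual rapidity factorization \cite{Bal}, where $\omega$ is an eigenvalue of a Hamiltonian $H$ acting on Reggeized gluons. At $l$ loops its element between two-Reggeon states is a sum of colour graphs with $2l$ cubic vertices, whose coefficients do not depend on the group or on $R$. Conformal symmetry makes it diagonal in $\gamma$ and $n$. A hypermultiplet loop with two or three vertices carries $T_R\delta^{ab}$ or $T_Rf^{abc}$, so by (\ref{conf}) such loops contribute as in the $\cN=4$ theory. Mixing with four Reggeons enters at three loops only through tree graphs and is also the same. The difference therefore comes from loops with four or more vertices, and a three-loop graph contains at most one of these.

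Now couple a photon multiplet, with coupling $e=\alpha/4\pi$, to one hypermultiplet $R$. There are two singlet states, the gluon pair $\delta^{ab}/\sqrt d$ and the photon pair, which we label $g$ and $p$. Close both Reggeon pairs with the unit matrix of the full gauge algebra. The commutation relations reduce the three-loop graphs containing the distinguished loop to three colour structures. The photon commutes with all generators and enters only through the total Casimir $aC_R+e$. It cannot join two different loops at this order, because loops with one photon and one or two gluons vanish. Thus these graphs give, up to $O(e^2)$,
\begin{multline}
d\,H_{gg}+\sqrt d\,(H_{gp}+H_{pg})+H_{pp}\\
=\dim R\,\big[k_1(aC_R+e)^3+k_2(aC_R+e)a^2C_RC_A+k_3a^3C_RC_A^2\big],
\end{multline}
with universal functions $k_i(\gamma,n)$. Since $C_R\dim R=d\,T_R$, the terms of order $e^0$ and $e^1$ yield
\begin{gather}
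(\omega-\omega_{\cN=4})\big|_{a^3}=a^3\sum_RT_R(C_R-C_A)\big[k_1(C_R+C_A)+k_2C_A\big], \label{diff}\\
\Big[H_{gg}+\frac{H_{gp}+H_{pg}}{\sqrt d}\Big]_{a^2e}=a^2e\,T_R\,(3k_1C_R+k_2C_A). \label{lin}
\end{gather}
The function $k_3$ has dropped out, and it remains to compute the left side of (\ref{lin}).

Vector multiplets couple to current multiplets, whose lowest components $\mu$ are scalars of dimension two and triplets of $SU(2)_R$. Their four-point function determines that of all components. Let $\cG=x_{12}^4x_{34}^4\langle\mu\mu\bar\mu\bar\mu\rangle$ be its connected part in the channel of R-spin two, a function of the cross ratios $u=z\bar z$ and $v=(1-z)(1-\bar z)$. Each long multiplet in the $(12)$ channel has a bottom component with $n=0$. It contributes to $\cG$ a single conformal block, with the spin of that component and a dimension larger by two \cite{DO}.

Reggeons are built from light-like Wilson lines, which are annihilated by the supercharges that raise the boost weight. A two-Reggeon state of spin $1+\omega$ is therefore the top component of its multiplet. It couples to two currents only if $n=0$, and it appears in $\cG$ at spin $\omega-1$ and dimension $1+2\gamma$. By the Lorentzian inversion formula \cite{CH}, the partial wave there equals, up to a factor independent of $\cG$,
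\begin{equation}
I[\cG]=\frac1{4\pi^2}\int_0^\infty\!dt\,d\bar t\;q_{h_1}(\bar t)\,q_{h_2}(t)\,(\bar t-t)\,{\rm dDisc}\,\cG . \label{inv}
\end{equation}
Here $t=(1-z)/z$, $\bar t=(1-\bar z)/\bar z$, $h_1=\gamma+\omega/2$, $h_2=1-\gamma+\omega/2$, and $q_h(t)=2Q_{h-1}(1+2t)$ is a Legendre function. The double discontinuity acts as ${\rm dDisc}\,v^p=2\sin^2(\pi p)\,v^p$.

Suppose that a conserved superconformal four-current vertex $\delta\cG$ is inserted once between two exchanged pairs of vector multiplets. Each partial wave has only one coefficient, so the insertion gives a factor $I[\delta\cG]$, while each pair supplies a pole $1/\omega$. The coefficient of the double pole is the change of $H$. If $I$ is regular at $\omega=0$, then
\begin{equation}
\delta H=\delta_{n0}\,\kappa(\gamma)\,I[\delta\cG]\big|_{\omega=0}, \label{ins}
\end{equation}
with the same function $\kappa$ for all vertices. We shall find $\kappa=16/(1-2\gamma)$.

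In the $\cN=4$ theory the hypermultiplet has an $SU(2)$ flavour symmetry, and its operators $\mu$ belong to the stress-tensor multiplet. Their correlator is given by Eqs.~(4)--(6) of \cite{CDGP} in terms of one function $F(u,v)$. Write the $SO(6)$ polarizations there as $y_{ij}^2=(\xi_i\xi_j)(\eta_i\eta_j)$, with R-symmetry spinors $\xi_1=\xi_2$, $\xi_3=\xi_4$ and flavour spinors $\eta_i$. With $A=(\eta_1\eta_3)(\eta_2\eta_4)$ and $B=(\eta_1\eta_4)(\eta_2\eta_3)$ this gives
\[
\cG=\frac{u^2}{v}\Big\{AB\,[1+2(u-v-1)F]+2F\,(vA^2+B^2)\Big\}.
\]
The traces of flavour generators in the three cyclic orders are proportional to $\tau_{1324}=AB$, $\tau_{1234}=B^2-AB$ and $\tau_{1243}=A^2-AB$. Hence
\begin{equation}
\cG=\frac{u^2}{v}\Big[\tau_{1324}\,(1+2uF)+2F\,(\tau_{1234}+v\,\tau_{1243})\Big]. \label{corr}
\end{equation}
At one loop $F=-g^2\Phi$, where
\[
(z-\bar z)\Phi=\ln v\,\ln(\bar z/z)+2{\rm Li}_2(1-\bar z)-2{\rm Li}_2(1-z).
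\]
The graphs of this order are a hypermultiplet loop with one vector multiplet inside, and the three $\tau$ are linearly independent. So at one loop (\ref{corr}) holds for any external generators and any inner multiplet, with $g^2$ replaced by $aC_R$ or $e$. In the singlet channel, including couplings, the traces are
\begin{equation}
\begin{array}{ll}
gg: & \tau_{1324}=a^2T_R(C_R-\frac12C_A),\quad \tau_{1234}=\tau_{1243}=a^2T_RC_R;\\[2pt]
gp: & \text{all }\tau=ae\,T_R\sqrt d;\\[2pt]
pp: & \text{all }\tau=e^2\dim R .
\end{array} \label{col}
\end{equation}

We need three transforms,
\[
I_0=I[u^2/v],\qquad I_\parallel=I[-2u^2(1+v)\Phi/v],\qquad I_\times=I[-2u^3\Phi/v].
\]
Write $\langle f\rangle_h=\int_0^\infty dt\,q_h f$, so that $\langle t^p\rangle_h=\Gamma(p+1)^2\Gamma(h-p-1)/\Gamma(h+p+1)$. The product $2\sin^2(\pi p)\langle t^p\rangle_h$ has double zeros at $p=0,1,\dots$. At $p=-1$ it equals $2\pi^2$ and has the derivative $-4\pi^2S(h)$. Our functions contain at most one power of $\ln v$, so only the poles at $t=0$ and $\bar t=0$ contribute to (\ref{inv}). If $(\bar t-t)\cG\to[f_0(\bar t)+f_1(\bar t)\ln t]/t$ as $t\to0$, then
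\begin{equation}
I[\cG]=\tfrac12\langle f_0\rangle_{h_1}-S(h_2)\langle f_1\rangle_{h_1}-(h_1\leftrightarrow h_2). \label{edge}
\end{equation}
Put $\lambda(t)=\ln(1+t)$ and $\ell(t)=\ln t\,\ln(1+t)+2{\rm Li}_2(-t)$. For $I_0$ one has $f_0=1/(1+t)$ and $f_1=0$. For $I_\parallel$ one has $f_0=2\ell/t$ and $f_1=2\lambda/t$. For $I_\times$ the last two functions are divided by $1+t$.

The operator $\partial_t\,t(1+t)\,\partial_t$ has the eigenvalue $J=h(h-1)$ on $q_h$. It maps $\lambda$ to $1$ and $\ell$ to $\ln t-\lambda$. Therefore $\langle1\rangle=1/J$, $\langle\lambda\rangle=1/J^2$ and $\langle\ell\rangle=-2S(h)/J^2$. Let $E_h$ be $\langle f/t\rangle_h$ (upper signs) or $\langle f/(1+t)\rangle_h$ (lower signs). The recurrence $(2h-1)(1+2t)q_h=hq_{h+1}+(h-1)q_{h-1}$ gives
\[
c_h\mp c_{h-1}=2(2h-1)\langle f\rangle_h,\qquad c_h=h\,(E_{h+1}\mp E_h).
\]
Only one solution vanishes as $h\to\infty$. With $m=h+k$ and sums over $k\ge0$, it is
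\[
\begin{array}{l|l|l}
 & c_h & E_h\\ \hline
\lambda/t & -\frac{2}{h^2} & 2\sum\frac1{m^3}\\[4pt]
\ell/t & \frac{4S(h)}{h^2}+4\sum\frac1{m^3} & -4\sum\big[\frac{2S(m)-S(h)}{m^3}+\frac1{m^4}\big]\\[4pt]
\frac1{1+t} & \frac2h & 2\beta_2(h)\\[4pt]
\frac{\lambda}{1+t} & 4\beta_2(h)-\frac2{h^2} & \sum(-1)^k\big[\frac{4(S(m)-S(h))}{m^2}+\frac2{m^3}\big]\\[4pt]
\frac{\ell}{1+t} & \frac{4S(h)}{h^2}-4\sum(-1)^k\big[\frac{2S(m)}{m^2}+\frac1{m^3}\big] &
-4\sum(-1)^k\big[\frac{2S(m)(S(m)-S(h))}{m^2}+\frac{2S(m)-S(h)}{m^3}+\frac1{m^4}\big]
\end{array}
\]
The last column follows from $E_h=\mp\sum(\pm1)^kc_m/m$ by interchanging the two sums. In particular
\begin{equation}
I_0(\omega)=\beta_2(h_1)-\beta_2(h_2),\qquad I_0(0)=P. \label{I0}
\end{equation}

At $\omega=0$ we have $S(h_2)-S(h_1)=\pi\cot\pi\gamma=S(1-m)-S(m)$ for $m=\gamma+k$. The summands in (\ref{edge}) can then be expressed through an odd and an even function of $m$,
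\[
U(m)=\frac{S(1+m)+S(1-m)}{m^3},\qquad
V(m)=\frac{2S(1+m)S(1-m)}{m^2}+\frac{S(1+m)-S(1-m)}{m^3}.
\]
The term with $h_1\leftrightarrow h_2$ supplies the negative values of $k$, and
\[
I_\parallel=-4\sum_{k\in\mathbb Z}U(\gamma+k),\qquad
I_\times-I_\parallel=4\sum_{k\in\mathbb Z}(-1)^kV(\gamma+k)-8S(\gamma)S(1-\gamma)P .
\]
Both sums vanish as ${\rm Im}\,\gamma\to\pm\infty$. The function $U$ has simple poles, with residue $1/|k|^3$ at integers $k\ne0$ and $-2\zeta_3$ at the origin. These add up to zero, so the first sum is entire and periodic, and hence vanishes. The function $V$ behaves as $2\zeta_2/m^2$ at the origin, and its simple poles at $\pm k$ have opposite residues. The second sum is antiperiodic and has the same poles as $2\zeta_2P$, so it equals $2\zeta_2P$. We conclude that
\begin{equation}
I_\parallel\big|_{\omega=0}=0,\qquad I_\times\big|_{\omega=0}=XP. \label{oneloop}
\end{equation}

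This is enough to find $H_{gg}$. To order $e$ the photon changes the effective action of the gluon multiplet, and the change is inserted once in tree graphs with at most four legs. Its two-point part is finite and local, and multiplies the propagator by $1+24\zeta_3\,ae\,T_R$. This is the Abelian colour factor of the two-loop correction $24\zeta_3a^2\sum T_R(C_R-C_A)$ of \cite{AY,BGL}. We remove it by rescaling the classical action, which rescales the LO eigenvalue $4g^2\chi_n$ (with $\chi_0=\chi$). No three-point vertex is then left, because the three-point function of $\cN=2$ currents has a single structure, normalized by the two-point function \cite{KT}. The remaining four-point vertex is thus conserved, and (\ref{ins}), (\ref{col}) and (\ref{oneloop}) give
\begin{equation}
H_{gg}\big|_{a^2e}=a^2e\,T_R\Big[96\zeta_3C_A\chi_n+\delta_{n0}\,\kappa P\,\big(C_R-\tfrac12C_A\big)X\Big]. \label{Hgg}
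\end{equation}

The mixing elements vanish for $n\neq0$. For $n=0$ their lowest order is the free loop. In the next order the coefficient of $C_R$ comes from the Abelian graphs, to which (\ref{ins}) applies with all three orderings. Thus
\begin{equation}
\tfrac12(H_{gp}+H_{pg})=\kappa P\,ae\,T_R\sqrt d\;\big[1+a\,(C_RX+C_AZ)\big],\qquad
H_{pp}^{(0)}=\kappa P\,e^2\dim R, \label{Hgp}
\end{equation}
where $Z$ is still unknown and $H_{pp}^{(0)}$ is the value at $a=0$.

The function $Z$ is fixed by the residue of the gluon Pomeron in the four-photon vertex. Let two probes that couple only to photons interact through this vertex. The partial wave is $f(\omega)^2I/\omega^2$, with $f$ regular at $\omega=0$ and independent of $a$. In terms of $H$, to the same order in $e$,
\[
\frac{f^2I}{\omega^2}=\frac{H_{pp}}{\omega^2}+\frac{\delta_1+\delta_2}{\omega}
+\frac{(H_{pg}+\omega\phi_1)(H_{gp}+\omega\phi_2)}{\omega^2\,(\omega-H_{gg})}+\text{regular}.
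\]
Here $\delta_i$ is the correction to the photon-pair impact factor of probe $i$, and $\phi_i$ is its induced gluon-pair impact factor. At lowest order they come from the same free loop as $H_{pp}$ and $H_{gp}$, and differ only by the colour factors (\ref{col}). So $\delta_i/H_{pp}=\phi_i/H_{gp}\equiv\epsilon_i$. At $a=0$, and at the pole $\omega=\omega_g=4g^2\chi+\dots$, we get respectively
\begin{align*}
f^2I_0&=H^{(0)}_{pp}\,\big[1+\omega(\epsilon_1+\epsilon_2)+O(\omega^2)\big],\\
f^2\,{\rm Res}\,I&=H_{pg}H_{gp}\,\big[1+\omega_g(\epsilon_1+\epsilon_2)+O(a^2)\big].
\end{align*}
The unknown $f$ and $\epsilon_i$ cancel in the ratio taken at $\omega=\omega_g$:
\begin{equation}
\frac{{\rm Res}\,I}{I_0(\omega_g)}=\frac{H_{pg}H_{gp}}{H_{pp}^{(0)}}
=\kappa P\,a^2T_RC_R\,\big[1+2a\,(C_RX+C_AZ)+O(a^2)\big]. \label{res}
\end{equation}

We evaluate the left side in the $\cN=4$ theory, where (\ref{corr}) with equal traces holds to all orders. In the Regge limit $u=e^{-2Y}\to0$ at fixed $\rho=z/\bar z=e^L$, one has ${\rm dDisc}\,\cG=-4u^2\,{\rm Re}\,F$, with $F$ taken on the second sheet. According to Eqs.~(15), (51) and (52) of \cite{CDGP},
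\[
{\rm Re}\,uF=-\frac{4\pi^2\rho}{(1-\rho)^2}\,W,
\]
\begin{multline}
W=g^4L^2-8g^6Y\,(H_{000}+2H_{100}-2\zeta_3)\\
-16g^6\Big[H_{0000}+2H_{1000}+4H_{1100}+2H_{0100}-2\zeta_3(H_0+2H_1)+\tfrac12\zeta_2H_{00}-3\zeta_4\Big], \label{W}
\end{multline}
where $H_{\dots}(\rho)$ are harmonic polylogarithms. The NLO Pomeron residue was extracted from this expression in \cite{CDGP}. In our normalization it reads
\begin{gather}
\int_{-\infty}^\infty\frac{dL\;e^{-i\nu L}\,W}{2\sinh(L/2)}
=2g^4\,\frac{\pi^3\cos\pi\gamma}{\sin^3\pi\gamma}\,\big[1+g^2(4\chi Y+w)\big], \label{mellin}\\
w=-4\chi^2-\frac{4\pi^2}{\sin^2\pi\gamma}+4\zeta_2 .\nonumber
\end{gather}
To verify (\ref{mellin}), invert it for $\rho<1$ by summing the residues at $\gamma=k+1-\varepsilon$, $k\ge0$. With $s_p=\sum_{i=1}^ki^{-p}$,
\[
\chi=\frac1\varepsilon-2s_1-2s_2\varepsilon+2(\zeta_3-s_3)\varepsilon^2-2s_4\varepsilon^3+\dots
\]
The coefficient of $\rho^k$ in $W/(1-\rho)$ is then found to be
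\begin{multline*}
g^4L^2-8g^6Y\Big[\tfrac16L^3+s_1L^2-2s_2L+2s_3-2\zeta_3\Big]
-16g^6\Big[\tfrac1{24}L^4+\tfrac13s_1L^3+\big(s_1^2-s_2+\tfrac14\zeta_2\big)L^2\\
+(2s_3-4s_1s_2-2\zeta_3)L+4s_1s_3+2s_2^2-2s_4-4\zeta_3s_1-3\zeta_4\Big],
\end{multline*}
which is also the series expansion of (\ref{W}).

The pole of (\ref{inv}) comes from large $t$ and $\bar t$, where $q_h\to t^{-h}\,\Gamma(h)^2/\Gamma(2h)$. The factor $1+4g^2\chi Y$ is the beginning of $e^{\omega_gY}$, and the integral over $Y$ gives $1/(\omega-\omega_g)$. Hence
\[
{\rm Res}\,I=8g^4\,\frac{\pi^3\cos\pi\gamma}{\sin^3\pi\gamma}\,(1+g^2w)\,K(\omega_g),\qquad
K(\omega)=\frac{\Gamma(h_1)^2\,\Gamma(h_2)^2}{\Gamma(2h_1)\,\Gamma(2h_2)} .
\]
Now $K(0)=2\pi\cot\pi\gamma/(1-2\gamma)$, and by (\ref{I0}) the derivative of $\ln(K/I_0)$ at $\omega=0$ is the function $D$ of (\ref{D}). Therefore
\[
\frac{{\rm Res}\,I}{I_0(\omega_g)}=16g^4b\,\big[1+g^2(w+4\chi D)\big].
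\]
Comparison with (\ref{res}) at $T_R=C_R=C_A$ gives $\kappa P=16b$ and $2(X+Z)=w+4\chi D$. Since $X=-2\chi^2+2\pi^2/\sin^2\pi\gamma-4\zeta_2$, the function $Z$ is the one stated in (\ref{XZ}).

Substituting (\ref{Hgg}) and (\ref{Hgp}) into (\ref{lin}), we obtain
\[
k_1=16\,\delta_{n0}\,bX,\qquad k_2=16\,\delta_{n0}\,b\,\big(2Z-\tfrac12X\big)+96\zeta_3\chi_n .
\]
Equation (\ref{diff}) is then the three-loop term of (\ref{main}). At two loops the difference of the two theories is the free loop. Its two- and three-point parts cancel by (\ref{conf}), so (\ref{ins}) applies and gives $16\,\delta_{n0}\,a^2b\sum T_R(C_R-C_A)$. This completes the derivation.

Three checks are available. First, the two-loop term was obtained here from the correlator alone, and it agrees with the direct calculation of fermion and scalar loops in \cite{KL}.

Second, the two highest poles of the three-loop term at $\gamma=0$ are predicted by DGLAP evolution. The one-loop mixing matrix of twist-two multiplets is fixed by colour factors and by its $\cN=4$ values \cite{KL}. Written as values of $h_1$, these are $-4g^2S(\omega)$ and $-4g^2S(2+\omega)$ for the eigenvalues, and $-4g^2S(1+\omega)$ for the diagonal hypermultiplet entry. The characteristic equation is therefore
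\[
h_1=\frac{4g^2}{\omega(1+\omega)}-4g^2S(1+\omega)+\sum_R\frac{16a^2T_RC_R}{\omega(1+\omega)\,[h_1+4aC_RS(1+\omega)]}.
\]
Let $\theta=\sum T_R(C_R-C_A)/C_A^2$. Solving for $\omega$, we find that the $\theta$-dependent terms are
\[
\theta\Big[16g^4\Big(\frac1{h_1^2}+\frac2{h_1}+\dots\Big)-\frac{128g^6}{h_1^3}+\dots\Big],
\]
where the simple pole is taken from the two-loop term $b=\gamma^{-2}+2\gamma^{-1}+\dots$. After the shift $h_1=\gamma+\omega/2$, with $\omega=4g^2/\gamma+\dots$, the three-loop term becomes $\theta g^6(-96/\gamma^4-256/\gamma^3)$. On the other hand, (\ref{XZ}) gives $X=O(\gamma)$ and $2Z=-6/\gamma^2-4/\gamma+O(1)$. With these values (\ref{main}) reproduces both coefficients.

Third, Balitsky and Chirilli computed the NLO residue in the $\cN=4$ theory with Wilson lines \cite{BC}. Their result corresponds to $w=2\pi^2-8\pi^2/\sin^2\pi\gamma-8/[\gamma(1-\gamma)]$, and its disagreement with the correlator was noted in \cite{CDGP}. Our colour decomposition reads
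\[
w=2X+\Big(2\pi^2-\frac{8\pi^2}{\sin^2\pi\gamma}\Big).
\]
The $C_A$ part is exactly the transcendental part of their expression. This would be lost with any other function $X$, which we computed independently of both results. Their rational term is excluded by the pole $1/\gamma^3$ above.

As a by-product, (\ref{res}) gives the Regge limit of the four-photon correlator, the counterpart of $\gamma^*\gamma^*$ scattering, with NLO impact factors for any $R$. In (\ref{mellin}) one replaces $g^4$ by $a^2T_RC_R$, and $g^2w$ by $a\,[2C_RX+C_A(2\pi^2-8\pi^2/\sin^2\pi\gamma)]$. No Regge scale $s_0$ has to be chosen, since $Y$ is a conformal invariant.

We now apply (\ref{main}) to superconformal QCD, where $\sum T_R(C_R-C_A)=-(N_c^2+1)/2$. In the planar limit
\begin{equation}
\omega=\omega_{\cN=4}-48\zeta_3g^6\chi_n-8\,\delta_{n0}\,g^4b\,\big[1+g^2(X+2Z)\big].
\end{equation}
For $n\ne0$ this is the substitution $g^2\to g^2-12\zeta_3g^6$, known for anomalous dimensions of purely gluonic operators \cite{Pom}. For the Pomeron itself the substitution is not sufficient. At $n=0$ and $\gamma=\frac12$ we have
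\[
b=\frac{\pi^3}2,\qquad X=\frac{4\pi^2}3-32\ln^22,\qquad D=\frac{96\,\beta(4)}{\pi^3}-4\ln2,
\]
where $\beta(4)=0.988945$ is Dirichlet's beta value. The intercepts thus differ by
\begin{equation}
\omega-\omega_{\cN=4}=-4\pi^3g^4+\Big[\tfrac{56}3\pi^5+384\pi^3\ln^22-6144\,\beta(4)\ln2-192\,\zeta_3\ln2\Big]g^6 .
\end{equation}
The bracket equals $7061.25$. With $\omega_{\cN=4}=11.0904\,g^2-84.079\,g^4-2543.05\,g^6$ \cite{GLS}, we arrive at
\begin{equation}
\alpha_{I\!P}-1=11.0904\,g^2-208.10\,g^4+4518.2\,g^6+O(g^8).
\end{equation}

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c}
 & $r_1$ & $r_2$\\ \hline
QCD with BLM scale, MOM and $\Upsilon$ schemes \cite{BFKLP} & $-3.91$ to $-4.67$ & unknown\\
Planar $\cN=4$ theory \cite{GLS} & $-1.895$ & $-14.33$\\
Planar superconformal QCD, this work & $-4.691$ & $+25.46$
\end{tabular}
\caption{Coefficients in $\alpha_{I\!P}-1=4\ln2\,\ab\,(1+r_1\ab+r_2\ab^2)$.}
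\label{tab}
\end{table}

Table~\ref{tab} shows that at NLO superconformal QCD is numerically close to QCD with the BLM scale. Its NLO intercept reaches the maximum $0.148$ at $\ab=0.107$. The NNLO term is positive, unlike that of the $\cN=4$ theory, and adds $0.085$ at this point. The slope of the NNLO expression, relative to the LO slope, is $1-9.38\,\ab+76.4\,\ab^2$, which never falls below $0.71$. In this theory, then, the plateau does not survive the next order. This suggests caution about the precision of the NLO plateau in QCD, but it proves nothing there, since the squarks and gluinos cannot be removed from our formula.

To conclude, the conformal series for the BFKL Pomeron has been carried to NNLO in a theory with fundamental quarks, and its difference from the $\cN=4$ series has been found for all conformal $\cN=2$ gauge theories with a simple group. In these theories the intercept is exactly independent of $Q^2$ and is free of the scale and gauge ambiguities of the BLM result. The three-loop term in superconformal QCD is positive and removes the NLO plateau. The corresponding term in ordinary QCD, which a new comparison with the LEP data would require, has not been obtained here.

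\begin{thebibliography}{99}
\small
\bibitem{BFKL} E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin, Sov. Phys. JETP {\bf 45} (1977) 199; I.I.~Balitsky and L.N.~Lipatov, Sov. J. Nucl. Phys. {\bf 28} (1978) 822.
\bibitem{FL} V.S.~Fadin and L.N.~Lipatov, Phys. Lett. {\bf B429} (1998) 127; M.~Ciafaloni and G.~Camici, Phys. Lett. {\bf B430} (1998) 349.
\bibitem{BLM} S.J.~Brodsky, G.P.~Lepage and P.B.~Mackenzie, Phys. Rev. {\bf D28} (1983) 228.
\bibitem{BFKLP} S.J.~Brodsky, V.S.~Fadin, V.T.~Kim, L.N.~Lipatov and G.B.~Pivovarov, JETP Lett. {\bf 70} (1999) 155, hep-ph/9901229.
\bibitem{KLP} V.T.~Kim, L.N.~Lipatov and G.B.~Pivovarov, hep-ph/9911242.
\bibitem{PMC} X.-C.~Zheng {\it et al.}, arXiv:1308.2381.
\bibitem{Salam} G.P.~Salam, JHEP {\bf 07} (1998) 019; M.~Ciafaloni, D.~Colferai and G.P.~Salam, hep-ph/9905566.
\bibitem{gg} G.A.~Chirilli and Yu.V.~Kovchegov, arXiv:1403.3384; D.Yu.~Ivanov, B.~Murdaca and A.~Papa, arXiv:1407.8447; D.~Colferai, W.~Li and A.M.~Stasto, arXiv:2311.09814.
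\bibitem{GLS} N.~Gromov, F.~Levkovich-Maslyuk and G.~Sizov, arXiv:1504.06640 and arXiv:1507.04010; V.N.~Velizhanin, arXiv:1508.02857.
\bibitem{CHH} S.~Caron-Huot and M.~Herranen, arXiv:1604.07417.
\bibitem{Pryg} M.~Alfimov, N.~Gromov and G.~Sizov, arXiv:1802.06908; A.~Prygarin and C.C.~Madjuogang Sandeu, arXiv:2607.17608.
\bibitem{Vel} V.N.~Velizhanin, arXiv:2106.06527.
\bibitem{MBFF} S.~Marzani, R.D.~Ball, P.~Falgari and S.~Forte, arXiv:0704.2404.
\bibitem{Bru} G.~Brunello, S.~Caron-Huot, G.~Crisanti, M.~Giroux and S.~Smith, arXiv:2508.03794.
\bibitem{GPR} A.~Gadde, E.~Pomoni and L.~Rastelli, arXiv:0912.4918.
\bibitem{AY} R.~Andree and D.~Young, arXiv:1007.4923.
\bibitem{Drum} J.~Drummond, C.~Duhr, B.~Eden, P.~Heslop, J.~Pennington and V.A.~Smirnov, arXiv:1303.6909.
\bibitem{CDGP} M.S.~Costa, J.~Drummond, V.~Gon\c calves and J.~Penedones, arXiv:1311.4886.
\bibitem{Bal} I.~Balitsky, hep-ph/9509348; S.~Caron-Huot, arXiv:1309.6521.
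\bibitem{DO} F.A.~Dolan and H.~Osborn, hep-th/0112251; C.~Beem, M.~Lemos, P.~Liendo, L.~Rastelli and B.C.~van~Rees, arXiv:1412.7541.
\bibitem{CH} S.~Caron-Huot, arXiv:1703.00278; L.F.~Alday and S.~Caron-Huot, arXiv:1711.02031.
\bibitem{BGL} M.~Bill\`o, F.~Galvagno and A.~Lerda, arXiv:1906.07085.
\bibitem{KT} S.M.~Kuzenko and S.~Theisen, hep-th/9907107.
\bibitem{KL} A.V.~Kotikov and L.N.~Lipatov, hep-ph/0004008 and hep-ph/0208220.
\bibitem{BC} I.~Balitsky and G.A.~Chirilli, arXiv:0911.5192, Eq.~(46).
\bibitem{Pom} E.~Pomoni, arXiv:1310.5709; V.~Mitev and E.~Pomoni, arXiv:1406.3629.
\end{thebibliography}

\end{document}
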